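\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\KL}{\operatorname{KL}}
\allowdisplaybreaks

\title{Exact minimax risk for pointwise regression in infinite dimensional spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation at a point of a Banach-valued regression function of a Gaussian covariate in a separable Banach space. The function has a Taylor expansion at that point with a remainder of order $\beta$. When the small ball exponent of the covariate grows like a power, we find the minimax risk over all estimates, including its constant, for every $\beta>0$ and at almost every point. For $\beta>1$, the risk is given by a best approximation of the point from the Cameron--Martin space, and it is attained without knowledge of the covariate distribution. In Hilbert spaces we also find the exact risk at points smoother than the sample paths, where a different regime appears for $\beta>2$. For real responses, we show that the exact cost of not knowing the smoothness is to double the bound on the first derivative.

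\medskip
\textit{Keywords:} Adaptive estimate, Cameron--Martin space, Exact constant, Functional covariate, Minimax risk, Small ball probability
\end{abstract}

\section{Introduction}

Let $(X_1,Y_1),\ldots,(X_n,Y_n)$ be independent copies of a pair $(X,Y)$, from which we wish to estimate $\Theta(x)=\E[Y\mid X=x]$ at a fixed point $x$. For a covariate in $\mathbb{R}^q$, Stone (1980) assumed that $\Theta(z)$ differs from its Taylor polynomial at $x$ by at most $L\|z-x\|^\beta$, and found the optimal rate $n^{-\beta/(2\beta+q)}$. This rate is the same whether or not the derivatives at $x$ are known to vanish.

Chowdhury and Chaudhuri (2020, Theorems 5 and 7) treated infinite dimensional covariates for which $-\log\Pb[\|X-x\|\le h]$ has the order of a given function $m(h)$. Under the condition $\|\Theta(z)-\Theta(x)\|\le L\|z-x\|^\beta$, they obtained $(m^{-1}(\log n))^\beta$ as the best rate of kernel estimates. Their result gives no constant, and its lower bound concerns kernel estimates only. Moreover, for $\beta>1$ their condition forces the derivative at $x$ to vanish, so that it excludes even linear functions.

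Lower bounds over all estimates, for real responses and up to constants, are due to Mas (2012), Chagny and Roche (2014, 2016) and Meister (2016). The last of these papers treats $\beta\le1$, observes that the bias dominates, and asks whether sharp asymptotics can be found. Upper bounds for local linear and local polynomial estimates are given by Berlinet et al.\ (2011), Ferraty and Nagy (2022) and Jirak et al.\ (2025). Adcock et al.\ (2025) study the integrated risk for Hilbert-valued responses. None of these works determines a minimax constant.

We determine the minimax risk up to a factor $1+o(1)$, first under the condition of Chowdhury and Chaudhuri, and then, for Gaussian covariates, under Stone's condition of any order. The second problem is the main one. Its answer is not a function of the small ball probability alone. It also involves the bounds on the derivatives and the distance from $x$ to the balls of the Cameron--Martin space. For instance, let $X$ be a Brownian motion in $L_2[0,1]$, let $\beta>1$, and let $M_1$ bound the first derivative. At almost every $x$, the minimax mean square error is asymptotically
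\[
\frac{LM_1}{\sqrt2}\Big(\frac{9}{32\beta}\Big)^{\beta/2}\Big(\frac{\beta+1}{\log n}\Big)^{(\beta+1)/2}.
\]
For a real response, not knowing $\beta$ and $L$ multiplies this by exactly $2$.

Section 2 describes the model and the estimate, and Section 3 the assumptions on the covariate. The exact risks are stated in Section 4, and adaptation is treated in Section 5. Section 6 discusses what remains open. All proofs are in Section 7.

\section{Linear estimates}

The covariate has law $\mu$ on a real separable Banach space $\cC$. The response lies in a separable Banach space $\mathcal B\ne\{0\}$ of type 2, and $Y=\Theta(X)+\zeta$. Fix an integer $k\ge0$ and positive numbers $\beta,L,\sigma,M_0,\ldots,M_k$. We assume the following.
\begin{enumerate}[label=A(\roman*)]
\item $\E[\zeta\mid X]=0$ and $\E[\|\zeta\|^2\mid X]\le\sigma^2$.
\item There are symmetric $j$-linear maps $A_j:\cC^j\to\mathcal B$ with $\|A_j\|\le M_j$ such that
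\[
\Big\|\Theta(z)-\sum_{j=0}^kA_j(z-x,\ldots,z-x)\Big\|\le L\|z-x\|^\beta\qquad\text{for }\|z-x\|\le1 .
\]
\end{enumerate}
The usual choice is $k=\lceil\beta\rceil-1$. The choice $k=0$ gives the condition of Chowdhury and Chaudhuri, and it makes sense in a metric space. Put
\[
R_n=\inf_{T_n}\ \sup\ \E\|T_n-\Theta(x)\|^2 .
\]
The supremum is over all models satisfying A(i) and A(ii). The infimum is over all estimates, including those that use $\mu$.

Let $\cP$ be the set of real polynomials $P(z)=\sum_{j\le k}A_j(z-x,\ldots,z-x)$ with $\|A_j\|\le M_j$, and let $\Lambda=\exp\sqrt{\log n}$. For weights $w\in\mathbb R^n$ supported on $\{i:\|X_i-x\|\le1\}$, define
\begin{align*}
A(w)&=\sup_{P\in\cP}\Big|P(x)-\sum_iw_iP(X_i)\Big|+\Lambda\Big(\sum_iw_i^2\Big)^{1/2},\\
\Delta(w)&=A(w)+L\sum_i|w_i|\,\|X_i-x\|^\beta .
\end{align*}
Our estimate is $\widehat\Theta_n=\sum_i\widehat w_iY_i$, where $\widehat w$ is the minimizer of the convex function $\Delta$ with least Euclidean norm. It is a variant of the minimax linear estimate of Sacks and Ylvisaker (1978), and it uses neither $\mu$ nor $\sigma$.

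Applying a functional of norm one to the polynomial in A(ii) gives a member of $\cP$. This bounds the bias, and the type 2 inequality bounds the variance. So, for all large $n$,
\begin{equation}\label{eq:bv}
\E\big[\|\widehat\Theta_n-\Theta(x)\|^2\bigm| X_1,\ldots,X_n\big]^{1/2}\le\min_w\Delta(w)\le\Delta(0)=M_0 .
\end{equation}

\section{The small ball probability function}

Write $\phi(z,h)=\Pb[\|X-z\|\le h]$, $\psi(h)=-\log\phi(x,h)$ and $\psi_0(h)=-\log\phi(0,h)$. The symbol $\asymp$ means that a ratio is bounded away from $0$ and $\infty$, and $\sim$ means that it tends to $1$. Except in Theorem \ref{thm:flat}, we use the following conditions.
\begin{enumerate}[label=B(\roman*)]
\item $X$ is a centered Gaussian element of $\cC$.
\item $\psi(h)\asymp m(h)=h^{-t}(\log(1/h))^{t_0}$ as $h\to0$, where $t>0$ and $t_0\ge0$.
\end{enumerate}
Centering is no restriction, since our estimates use only the differences $X_i-x$. Condition B(ii) is the small ball condition of Chowdhury and Chaudhuri in the case $t_2>0$ of their notation.

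Let $H$ be the Cameron--Martin space of $X$, with norm $|\cdot|$, and put
\[
I_z(h)=\min\{|g|^2/2: g\in H,\ \|g-z\|\le h\}.
\]
One always has $I_x\le\psi$; see \eqref{eq:mean}. We call $x$ \emph{rough} if $I_x(h)\asymp m(h)$, and \emph{smooth} if $I_x(h)=o(m(h))$. Points of $H$ are smooth. The points at which a new observation can be expected are rough.

\begin{proposition}\label{prop:ae}
If B(i) holds and $\psi_0\asymp m$, then $\mu$-almost every $x$ satisfies B(ii) and is rough.
\end{proposition}

This applies, for example, to Brownian motion in $L_p[0,1]$, to fractional Brownian motion under the supremum norm, and to the Brownian sheet in $L_2$. Balls with random centers are studied in depth by Dereich and Lifshits (2005).

Define $r_n$ by $\psi(r_n)=\log n$, so that $r_n\asymp m^{-1}(\log n)$. For $h\ge r_n$ and $N\ge0$, put
\[
y_n(h)=\sqrt{2(\log n-\psi(h))},\qquad
\epsilon_n=\min_{h>r_n}\frac{Lh^\beta}{y_n(h)},
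\]
\[
b_n(N)=\inf_{h>r_n}Lh^\beta\max\Big\{1,\frac{N}{y_n(h)}\Big\}.
\]
About $n\phi(x,h)$ observations fall within distance $h$ of $x$, and $y_n(h)$ is the approximate size of the largest of that many standard normal variables.

\section{Exact minimax risk}

We begin with the elementary case $k=0$. The first assertion below is the usual balance of bias and variance; compare Mas (2012). The second gives the constant.

\begin{theorem}\label{thm:flat}
Let $k=0$, let $\mu$ be any law on a separable metric space, and let $x$ be in its support. Put $h_n=\inf\{h>0:nh^{2\beta}\phi(x,h)\ge1\}$. Then $R_n\asymp h_n^{2\beta}$. If $\phi(x,ah)/\phi(x,h)\to\infty$ as $h\to0$ for every $a>1$, then $R_n\sim L^2h_n^{2\beta}$. Under B(i) and B(ii), this last condition holds and $h_n\sim r_n$.
\end{theorem}

This settles $\beta\le1$. The next theorem is our main result.

\begin{theorem}\label{thm:main}
Assume B(i) and B(ii), and let $\beta>1$. Suppose that either (a) $x$ is rough and $k\ge1$, or (b) $x$ is smooth and $k=1$. Then
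\[
R_n^{1/2}\sim\omega_n:=\min_{g\in H}\big\{M_1\|x-g\|+b_n(|g|)\big\},
\]
and the maximal risk of $\widehat\Theta_n$ is $(1+o(1))R_n$. In case (a),
\begin{equation}\label{eq:K}
\omega_n\sim\min_{g\in H}\big\{M_1\|x-g\|+\epsilon_n|g|\big\}\asymp\big(m^{-1}(\log n)\big)^{(2\beta+t)/(2+t)} .
\end{equation}
\end{theorem}

With Proposition \ref{prop:ae}, the two theorems give the exact risk for every $\beta>0$ at almost every point, whatever the norm of $\cC$. At such points the limit does not involve $\sigma$, $\mathcal B$ or $M_2,\ldots,M_k$. The proof shows that the lower bound in Theorem \ref{thm:main} holds even without noise.

\subsection{Smooth points in a Hilbert space}

At smooth points, the second derivative enters the risk when $\beta>2$. Let $\cC$ be a Hilbert space with orthonormal basis $(e_j)$, and let $x=\sum x_je_j$. Let $X=\sum\sqrt{\lambda_j}\xi_je_j$, where the $\xi_j$ are independent standard normal variables and $\lambda_j\asymp j^{-1-2/t}$ is nonincreasing. Then $\psi_0(h)\asymp h^{-t}$; see Nazarov and Petrova (2023). Put $\tau_*=2(2+t)/(4+t)$, and note that $1<\tau_*<1+t/2$.

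\begin{theorem}\label{thm:hilbert}
Let $\beta>2$ and $k\ge2$. Suppose that either $\sum_{j>J}x_j^2\asymp J^{-2\tau/t}$ with $1<\tau<\tau_*$, or $\sum_{j>J}x_j^2=O(J^{-2\tau/t})$ with $\tau=\tau_*$. Then $R_n^{1/2}\sim\omega_n^*$, where
\[
\omega_n^*=\inf_{g\in H,\,s\in\ell_2}\Big\{M_1\|x-g\|+M_2\sum_j\lambda_j|1-s_j|+\epsilon_n\Big(|g|^2+\frac12\sum_js_j^2\Big)^{1/2}\Big\}.
\]
The maximal risk of $\widehat\Theta_n$ is $(1+o(1))R_n$, and $\omega_n^*\asymp r_n^{\tau(2\beta+t)/(2+t)}$.
\end{theorem}

The second alternative includes every $x\in H$. A point with $\sum_{j>J}x_j^2\asymp J^{-2\tau/t}$ is smooth if $\tau>1$. If $0<\tau\le1$, it is rough, with $m(h)=h^{-(t+2-2\tau)/\tau}$. Thus, for $k=\lceil\beta\rceil-1$, Theorems \ref{thm:flat}--\ref{thm:hilbert} give the constant for all $\beta>0$ and all $\tau>0$, including the boundaries between the regimes.

\begin{example}[Brownian motion in $L_2{[0,1]}$]\label{ex:bm}
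Let $k=\lceil\beta\rceil-1$. For almost every $x$,
\[
R_n\sim\begin{cases}
L^2\big(\frac{9}{32\log n}\big)^\beta,&\beta\le1,\\[4pt]
\frac{LM_1}{\sqrt2}\big(\frac9{32\beta}\big)^{\beta/2}\big(\frac{\beta+1}{\log n}\big)^{(\beta+1)/2},&\beta>1.
\end{cases}
\]
For every $x\in H$,
\[
R_n\sim\begin{cases}
L^2(8\log n)^{-\beta},&\beta\le2,\\[4pt]
\big(\frac{3M_2L^2}{2\pi^2(8\beta)^\beta}\big)^{2/3}\big(\frac{\beta+1}{\log n}\big)^{2(\beta+1)/3},&\beta>2.
\end{cases}
\]
In both cases $\psi(h)\asymp h^{-2}$.
\end{example}

\section{Adaptive selection of the weights}

Now let the response be real, and suppose that $k$ and the $M_j$ are known but $\beta$ and $L$ are not. We compare estimates pairwise, in the spirit of Lepski (1990) and Cai and Low (2005).

Let $\rho=\min_i\|X_i-x\|$, and allow only weights supported on
\[
\mathcal I=\{i:\|X_i-x\|\le\rho\log(1/\rho)\}.
\]
For $\alpha$ in the grid $\{j/\log n:1\le j\le(\log n)^2\}$, put
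\[
B_\alpha(w)=\sum_i|w_i|\,\|X_i-x\|^\alpha,\qquad\Delta_\alpha=A+B_\alpha,\qquad D_\alpha=\min_w(2A+B_\alpha).
\]
Let $w^{\alpha\alpha'}=w^{\alpha'\alpha}$ minimize $\Delta_\alpha+\Delta_{\alpha'}$, and define the possibly empty interval
\[
J_\alpha=\Big\{u\in\mathbb R:\Big|u-\sum_iw_i^{\alpha\alpha'}Y_i\Big|\le\Delta_\alpha(w^{\alpha\alpha'})\text{ for all }\alpha'\Big\}.
\]
The adaptive estimate $\widetilde\Theta_n$ is the minimizer of $v\mapsto\max_\alpha\max_{u\in J_\alpha}|v-u|/D_\alpha$, truncated to $[-M_0,M_0]$. We set it to $0$ if $\rho\notin(0,1/e)$ or if all the intervals are empty.

\begin{theorem}\label{thm:adapt}
Assume B(i) and B(ii), and let $x$ be rough and $k\ge1$. Let $\beta>1$ and $L>0$ be arbitrary, and let $\widetilde\omega_n$ be $\omega_n$ with $2M_1$ in place of $M_1$.
\begin{enumerate}[label=(\alph*)]
\item The maximal risk of $\widetilde\Theta_n$ is at most $(1+o(1))\widetilde\omega_n^2$.
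\item If the maximal risk of an estimate over $\Theta\in\cP$ is $o(\omega_n^2)$, then its maximal risk under A(i) and A(ii) is at least $(1-o(1))\widetilde\omega_n^2$.
\end{enumerate}
\end{theorem}

By \eqref{eq:K}, part (b) applies to every estimate that has the optimal rate for some smoothness larger than $\beta$. So adaptation costs nothing in the rate, and $\widetilde\omega_n$ is the best possible adaptive error.

\section{Concluding remarks}

The estimates in Theorems \ref{thm:main} and \ref{thm:hilbert} extrapolate from the data towards $x$, which magnifies the Taylor remainder. The formulas express the best compromise between this magnification and the error of stopping short of $x$.

Several cases remain open. For $k\ge1$ we have not treated non-Gaussian covariates, small ball exponents of logarithmic growth, or points that are neither rough nor smooth. For $k\ge2$, smooth points are covered only in the setting of Theorem \ref{thm:hilbert}. Our constants concern conditional means, which include conditional moments and distribution functions, but not the likelihood parameters also considered by Chowdhury and Chaudhuri. Finally, evaluating $A(w)$ involves tensor norms, and we make no claim about the cost of computing it.

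\section{Proofs and mathematical details}

We write $\ell=\log n$ and drop the index $n$ from $r_n,y_n,\epsilon_n,b_n$. The positive constants $c,C$ do not depend on $n$ or on the polynomial under discussion. Inequalities are meant for large $n$, and $\delta\in(0,1/2)$ is fixed and is sent to $0$ after $n\to\infty$. Under B(ii), $1/r$ lies between two positive powers of $\ell$.

\subsection{Small ball probabilities of Gaussian processes}

We use the following standard facts; see Bogachev (1998).
\begin{enumerate}[label=G(\roman*)]
\item There is a linear isometry $v\mapsto\hat v$ from $H$ to centered normal variables such that $\E[e^{\hat v}f(X)]=e^{|v|^2/2}\E f(X+v)$ for measurable $f\ge0$. If $v$ represents the restriction of $u\in\cC^*$ to $H$, then $u(X)=\hat v$. We write $\sd(u)$ for the standard deviation of $u(X)$.
\item The number $\sup\{u(g):\sd(u)\le1\}$ equals $|g|$ on $H$ and is infinite elsewhere. Closed balls of $H$ are compact in $\cC$.
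\item $\phi(z,h)\le\phi(0,h)$ for $z\in\cC$, and $\phi(g,h)\ge e^{-|g|^2/2}\phi(0,h)$ for $g\in H$.
\item $\mu$ is log-concave, so that $\psi$ is convex.
\item By the isoperimetric inequality, $\Pb[I_X(h)^{1/2}>\psi_0(h)^{1/2}+a^{1/2}]\le e^{-a}$ for $a>0$.
\end{enumerate}

By B(ii), $\psi(Ch)\le\psi(h)/2$ for a large constant $C$, and $\psi(h/2)=O(\psi(h))$. Convexity then gives, for small $h$, each fixed $a>1$ and all $\eta>0$,
\begin{equation}\label{eq:reg}
\psi(ah)\le(1-c_a)\psi(h),\qquad\psi(h)-\psi((1+\eta)h)\le C\eta\psi(h),
\end{equation}
where $c_a>0$. In particular $y(ar)\asymp\sqrt\ell$. Let $h^*$ attain the minimum that defines $\epsilon$. Since $y\le\sqrt{2\ell}$, we obtain
\begin{equation}\label{eq:orders}
h^*\asymp r,\quad y(h^*)\asymp\sqrt\ell,\quad\epsilon\asymp r^\beta/\sqrt\ell,\quad\epsilon N\le b(N)\le\epsilon N+Cr^\beta .
\end{equation}

Let $g_h=\E[X\mid\|X-x\|\le h]$. Jensen's inequality gives $u(g_h)\le\sd(u)^2/2+\psi(h)$ for every $u\in\cC^*$. By scaling $u$ and using G(ii),
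\begin{equation}\label{eq:mean}
\|g_h-x\|\le h,\qquad|g_h|^2\le2\psi(h).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:ae}]
By monotonicity, it is enough to consider $h=2^{-i}$. By G(v) and the Borel--Cantelli lemma, for almost every $x$ we have $I_x(h)\le4\psi_0(h)$ eventually. By G(iii), $\psi_0(h)\le\psi(h)\le I_x(h/2)+\psi_0(h/2)$. This gives B(ii).

For the lower bound on $I_x$ we use the covering argument of Kuelbs and Li (1993). Fix $a>1$. A ball of radius $ah$ centered in $K=\{g:|g|^2\le2\psi_0(ah)\}$ has mass at least $e^{-2\psi_0(ah)}$. So $K$ is covered by at most $e^{2\psi_0(ah)}$ balls of radius $2ah$. After scaling by $1/a$, the set $\{z:I_z(h)\le\psi_0(ah)/a^2\}$ is covered by the same number of balls of radius $3h$. Its mass is at most $\exp[2\psi_0(ah)-\psi_0(3h)]$. This is summable over $h=2^{-i}$ if $a$ is large, and the Borel--Cantelli lemma applies again.
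\end{proof}

\subsection{Proofs of theorems}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Fix $a>1$. Average the responses whose covariates are within $ah_n$ of $x$, and use $0$ if there are none. Their number $N$ is binomial with mean $p=n\phi(x,ah_n)$. We have $\Pb[N=0]\le1/p$ and $\E[N^{-1};N>0]\le2/p$. The root mean square error is therefore at most $L(ah_n)^\beta+Cp^{-1/2}$. Since $ph_n^{2\beta}\ge\phi(x,ah_n)/\phi(x,h_n)$, both upper bounds follow.

For the lower bounds, let $h=h_n/a$, let $d$ be the metric, and fix a unit vector $e\in\mathcal B$. Take $\Theta_\pm(z)=\pm L(h^\beta-d(x,z)^\beta)_+e$, with independent $N(0,\sigma^2)$ noise along $e$. The Kullback--Leibler divergence $\KL$ between the laws of the two samples is at most $Cnh^{2\beta}\phi(x,h)\le C\phi(x,h)/\phi(x,\sqrt a\,h)$. It is bounded, and it tends to $0$ under the additional condition. Let $V$ be the total variation distance between these laws. Since $\|T-v\|^2+\|T+v\|^2\ge2\|v\|^2$, we get $R_n\ge L^2h^{2\beta}(1-V)$. Now use $1-V\ge\max\{e^{-\KL}/2,\,1-\sqrt{\KL/2}\}$, and let $a\downarrow1$.

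Under B(i) and B(ii), the additional condition follows from \eqref{eq:reg}. So does $n\phi(x,ar)\ge n^{c}$, which gives $r\le h_n\le ar$.
\end{proof}

For $P\in\cP$, put
\[
S_P=\{z:\|z-x\|\le3h^*,\ |P(z)|>L\|z-x\|^\beta+r^{\beta+1}\},
\]
and let $\cP_n=\{P\in\cP:\mu(S_P)\le\Lambda^3/n\}$. The remaining proofs use three lemmas from Section \ref{sec:lemmas}. Lemma \ref{lem:upper} reduces an upper bound on the risk to a bound on $P(x)$ for $P\in\cP_n$. Lemma \ref{lem:lower} reduces a lower bound to the tail inequality \eqref{eq:tail}. Lemma \ref{lem:shift} describes shifts of the local design that avoid $S_P$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\theta=(2\beta+t)/(2+t)$, so that $1<\theta<\beta$. By \eqref{eq:orders}, $\epsilon\,m(r^\theta)^{1/2}\asymp r^\theta$. Using \eqref{eq:mean} with $h=r^\theta$ gives $\omega_n=O(r^\theta)$. If $x$ is rough, every $g$ satisfies either $\|x-g\|>r^\theta$ or $\epsilon|g|\ge cr^\theta$. With \eqref{eq:orders}, this proves \eqref{eq:K}.

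From now on $g$ is a minimizer in the definition of $\omega_n$, which exists by G(ii). In both cases $\|x-g\|=O(r^\theta)=o(r)$.

\emph{Lower bound.} The function $f(v)=L\{\psi^{-1}(\ell-v^2/2)\}^\beta$ is convex and increasing on $[0,\sqrt{2\ell})$; set it to $\infty$ beyond. Hence $b(N)=\inf_{a\ge1}af(N/a)$ is convex and nondecreasing. It follows that
\[
W(z)=\min_{v\in H}\{M_1\|z-v\|+b(|v|)\}
\]
is convex and $M_1$-Lipschitz. Let $P=c_0+u$ be an affine function with $P\le W$ and $P(x)=W(x)=\omega_n$. Then $\|u\|\le M_1$, so that $P\in\cP$, and
\[
c_0+\sd(u)N\le b(N)\qquad(N\ge0).
\]
Taking $N=y(h)$ gives $c_0+\sd(u)y(h)\le Lh^\beta$. Letting $N\to\infty$ gives $\sd(u)\le\epsilon$, hence $u\le W$, and hence $c_0\ge0$. By Lemma \ref{lem:lower}, it remains to verify \eqref{eq:tail} for the standard normal variable $U=u(X)/\sd(u)$. (If $\sd(u)=0$, take $U=0$, and there is nothing to verify.) Let $h\asymp r$ and $0\le z=O(\sqrt\ell)$.

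In case (a), $|g|^2\ge2I_x(Cr^\theta)$, so that $|g|/\sqrt\ell\to\infty$. Equality holds throughout
\[
\omega_n=c_0+u(x-g)+u(g)\le M_1\|x-g\|+c_0+\sd(u)|g|\le\omega_n ,
\]
so $U=\hat g/|g|$. Put $e=(g-g_r)/|g|$. By \eqref{eq:mean}, $|e|\to1$ and $\|e\|=o(r/\sqrt\ell)$. The variance of $U-\hat e$ tends to $0$, so $|U-\hat e|=o(\sqrt\ell)$ outside an event of probability $2n^{-2}$. By G(i) and \eqref{eq:reg},
\begin{align*}
\E\big[\exp(\pm z\hat e);\|X-x\|\le h\big]&\le \exp(z^2|e|^2/2)\,\phi(x,h+z\|e\|)\\
&=\exp[z^2/2-\psi(h)+o(\ell)].
\end{align*}
Markov's inequality gives \eqref{eq:tail}.

In case (b), there are $g^0\in H$, depending on $n$, with
\begin{equation}\label{eq:g0}
\|g^0-x\|=o(r),\qquad|g^0|=o(\sqrt\ell).
\end{equation}
So G(iii) and \eqref{eq:reg} give $\psi_0(h)=\psi(h)+o(\ell)$. By G(i) and G(iii), $\E[e^{\pm zU};\|X-x\|\le h]\le e^{z^2/2}\phi(0,h)$. Again \eqref{eq:tail} follows.

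\emph{Upper bound in case (b).} In the definition of $b$, no $h>h^*$ does better than $h^*$. So we can choose $h\in[(1+\delta)r,(1+\delta)h^*]$ with
\[
Lh^\beta\max\{1,|g|/y(h)\}\le(1+\delta)^\beta b(|g|).
\]
Put $\kappa^{-1}=\max\{1,|g|/((1-2\delta)y(h))\}$ and $v_\pm=g^0\pm\kappa(g-g^0)$. By \eqref{eq:g0}, $|v_\pm|\le(1-\delta)y(h)$ and $\|v_\pm-x\|=o(r)$. Let $Z$ have the law of $X$ given $\|X\|\le h$, and let $P\in\cP_n$. As $P$ is affine and $\E Z=0$, Lemma \ref{lem:shift} gives
\[
|P(v_\pm)|=|\E P(Z+v_\pm)|\le(1+o(1))Lh^\beta .
\]
Hence $|P(g)|\le(1+o(1))Lh^\beta/\kappa$. Since $|P(x)-P(g)|\le M_1\|x-g\|$, we get $|P(x)|\le(1+C\delta)\omega_n$, with $C$ independent of $\delta$.

\emph{Upper bound in case (a).} Let $h=h^*$ and $y=y(h)$. Let $Z$ have the law of $X$ given $\|X-x\|\le h$. For $P\in\cP_n$, write
\[
Q(v)=\E P(Z+v)=\sum_{j=0}^kT_j(v^j).
\]
Here $T_j$ is symmetric and $j$-linear, and $v^j$ stands for $j$ copies of $v$. We have $\|T_j\|\le C$ and $\|T_1\|\le M_1+Cr$. With $a$ from Lemma \ref{lem:shift}, let
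\[
D=\{v\in H:|v|\le(1-\delta)y,\ \|v\|\le ah\}.
\]
That lemma gives
\begin{equation}\label{eq:Q}
|Q(v)|\le b_0:=(1+\delta)^{\beta+1}Lh^\beta\qquad(v\in D).
\end{equation}
The set $D$ is convex and symmetric. Extracting the homogeneous parts of $Q$ and polarizing, we get $|T_j(v_1,\ldots,v_j)|\le Cr^\beta$ for $v_1,\ldots,v_j\in D$.

We first show that the terms of degree at least two are negligible. Choose $\vartheta<2/(2+t)$ so close to this bound that $\gamma:=2(1-\vartheta)+\beta\vartheta>\theta$. Then choose $t'>t$ with $\vartheta<2/(2+t')$. Call a vector \emph{regular} if it equals $\sum_{i\ge0}v_i$ with
\[
\|v_i\|\le C_0r2^{-i},\qquad|v_i|\le C_0\sqrt\ell\,2^{it'/2},
\]
where $C_0$ is a large constant. Such pieces satisfy $v_i\in C2^{it'/2}D$. Let $j\ge2$, and evaluate $T_j$ at pieces, of possibly different regular vectors, whose indices sum to $p$. The absolute value of the result is at most
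\[
C\min\{r^22^{-p},\,r^\beta2^{pt'/2}\}\le Cr^\gamma2^{-p(1-\vartheta-\vartheta t'/2)} .
\]
This is summable over the indices. Therefore
\begin{equation}\label{eq:multi}
|T_j(w_1,\ldots,w_j)|\le Cr^\gamma=o(r^\theta)\qquad(j\ge2,\ w_1,\ldots,w_j\text{ regular}).
\end{equation}

Let $\rho_i=2^{-i}h$, so that $\psi(\rho_i)\le C\ell2^{it'}$. By \eqref{eq:mean}, the vector $x-g_h=\sum_i(g_{\rho_{i+1}}-g_{\rho_i})$ is regular. Next apply G(v) at radius $\rho_i$ with failure probability $e^{-3\ell-i}$, and recall that $\phi(x,h)\ge1/n$. With probability at least $1-2n^{-2}$, there are $z_i\in H$ for all $i\ge0$ such that $\|Z-z_i\|\le\rho_i$ and $|z_i|\le C\sqrt\ell\,2^{it'/2}$. The vectors $z_i-g_{\rho_i}$ are within $2\rho_i$ of $Z-x$, and the first has norm at most $3h$. Taking successive differences shows that $Z-x$ is regular on this event.

To recover $P(x)$ from $Q$, we use the identity behind iterated bootstrap bias correction (Hall and Martin, 1988). Let $\mathcal Tf(v)=\E f(v+Z-x)$. The operator $\mathrm{Id}-\mathcal T$ lowers the degree of a polynomial, so its $(k+1)$th power annihilates $P(x+\cdot)$. Thus
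\[
P(x)=\sum_{p=0}^kc_p\,\E Q(V_p),\qquad c_p=(-1)^p\binom{k+1}{p+1},
\]
where $V_p$ is a sum of $p$ independent copies of $Z-x$. We have $\sum c_p=1$ and $\sum pc_p=-1$. Expanding $T_j(V_p^j)$ by multilinearity and using \eqref{eq:multi} gives
\begin{equation}\label{eq:rec}
P(x)=Q(0)+T_1(x-g_h)+o(r^\theta).
\end{equation}

Finally, let $w=g-g_h$ and $\kappa^{-1}=1+|w|/((1-\delta)y)+\|w\|/(ah)$. Then $\pm\kappa w\in D$. The vector $w$ is within $O(r^\theta)$ of $x-g_h$, and both have norm $O(r)$. So \eqref{eq:multi} gives $T_j(w^j)=o(r^\theta)$ for $j\ge2$. Applying \eqref{eq:Q} to $\{Q(\kappa w)-Q(-\kappa w)\}/(2\kappa)$, and using $|g_h|\le\sqrt{2\ell}$, we obtain
\[
|T_1(w)|\le\frac{b_0}{\kappa}+o(r^\theta)\le\frac{(1+\delta)^{\beta+1}}{1-\delta}\,\epsilon|g|+o(r^\theta).
\]
Also $|T_1(x-g)|\le M_1\|x-g\|+o(r^\theta)$ and $Q(0)=O(r^\beta)$. By \eqref{eq:rec},
\[
|P(x)|\le\Big(\frac{(1+\delta)^{\beta+1}}{1-\delta}+o(1)\Big)\omega_n .
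\]
Lemma \ref{lem:upper} completes the proof in both cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hilbert}]
Now let $\theta=\tau(2\beta+t)/(2+t)$, so that
\[
1<\tau<\theta\le(4\beta+2t)/(4+t)<\beta .
\]
Write $x_{\le J}$ and $x_{>J}$ for the coordinate projections of $x$. Summing over dyadic blocks gives $|x_{\le J}|^2\le CJ^{1-2(\tau-1)/t}$. So B(ii) holds with $m(h)=h^{-t}$, and we have $r\asymp\ell^{-1/t}$ and $\epsilon\asymp r^{\beta+t/2}$.

The quantity $\omega_n^*$ is the value of a seminorm at the pair $(x,(1,1,\ldots))$. By the Hahn--Banach theorem,
\begin{equation}\label{eq:dual}
\omega_n^*=\max\Big\{u(x)+\sum a_j\lambda_j:\ \|u\|\le M_1,\ |a_j|\le M_2,\ \sd(u)^2+2\sum a_j^2\lambda_j^2\le\epsilon^2\Big\}.
\end{equation}
Let $J_1\asymp\epsilon^{-2t/(2+t)}$ and $J_2\asymp\epsilon^{-2t/(4+t)}$. Taking $g=x_{\le J_1}$ and $s_j=1_{j\le J_2}$ gives $\omega_n^*\le Cr^\theta$. The reverse inequality follows from \eqref{eq:dual}. If $\tau<\tau_*$, take $u=cx_{>J_1}/\|x_{>J_1}\|$ and $a_j=0$. If $\tau=\tau_*$, take $u=0$ and $a_j=c1_{j>J_2}$.

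Put $J=\lceil\ell\log\ell\rceil$ and $g^0=x_{\le J}$. Then \eqref{eq:g0} holds.

\emph{Lower bound.} A maximizer in \eqref{eq:dual} has $a_j\lambda_j=\min\{M_2\lambda_j,\eta\}$ for some $\eta\ge0$. Thus $a_j$ is nondecreasing and $a_j\lambda_j\le\epsilon/\sqrt j$. Put
\[
P(z)=\sum_{j>J}\{u_jz_j-a_j(z_j^2-\lambda_j)\}.
\]
The indices $j\le J$ contribute $O(\epsilon\sqrt J)=o(r^\theta)$ to \eqref{eq:dual}. Since $\tau>1$, summation by parts gives $\sum_{j>J}a_jx_j^2=o(\sum_{j>J}a_j\lambda_j)$. Hence $P(x)\sim\omega_n^*$. The derivative of $P$ at $x$ has norm at most $M_1+o(1)$, so $(1-\delta)P\in\cP$.

Let $U=P(X)/\epsilon$. For a standard normal $\xi$, as $v\to0$,
\[
\log\E e^{w\xi-v(\xi^2-1)}=v-\tfrac12\log(1+2v)+\frac{w^2}{2(1+2v)}=(1+o(1))\Big(v^2+\frac{w^2}2\Big).
\]
If $z=O(\sqrt\ell)$, then $za_j\lambda_j/\epsilon\to0$ uniformly in $j>J$. Therefore $\E e^{\pm zU}\le e^{z^2/2+o(\ell)}$ and $\Pb[|U|>z]\le e^{-z^2/2+o(\ell)}$.

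The variable $U$ is independent of $X_{\le J}$. With probability at least $1/2$, $\|(X-x)_{>J}\|=o(r)$. So, for $h\asymp r$,
\[
\Pb[\|(X-x)_{\le J}\|\le h]\le2\phi(x,h+o(r))=e^{-\psi(h)+o(\ell)}.
\]
This proves \eqref{eq:tail}, and Lemma \ref{lem:lower} applies with $c_0=0$ and $c_1=\epsilon$.

\emph{Upper bound.} Let $h=h^*$, $y=y(h)$ and $P\in\cP_n$. Denote by $\nu(z,q)$ the law of $z+\sum\sqrt{q_j\lambda_j}\xi_je_j$. Its divergence from $\mu$ is
\[
\tfrac12|z|^2+\tfrac12\sum_j(q_j-1-\log q_j).
\]
Subject to $\sum q_j\lambda_j\le h^2$, the sum is minimized by $q_j^0=\eta_0/(\eta_0+\lambda_j)$, where $\eta_0$ makes the constraint an equality. We have $\eta_0\asymp r^2/\ell$ and $\sum(1-q_j^0)=h^2/\eta_0\le C\ell$.

The divergence of $\nu(0,q^0)$ is at most $\psi_0(h)\le\psi(h)$. Indeed, the law of $X$ given $\|X\|\le h$ has divergence $\psi_0(h)$. Replacing it by the centered product Gaussian law with the same coordinate variances does not increase the divergence.

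For $v\in H$ and a bounded sequence $p\le1$, let $\nu_{v,p}=\nu(g^0+v,(q_j^0(1-p_j))_j)$ and $G(v,p)=\int P\,d\nu_{v,p}$. If $\|p\|_\infty\le1/2$, the divergence $\KL$ of $\nu_{v,p}$ from $\mu$ satisfies
\begin{equation}\label{eq:KL}
2\KL\le2\psi(h)+|g^0+v|^2+C\ell\|p\|_\infty+\big(\tfrac12+\|p\|_\infty\big)\sum p_j^2 .
\end{equation}
We claim that, if in addition $\|v\|\le h/2$ and $\KL\le(1-c)\ell$, then
\begin{equation}\label{eq:G}
|G(v,p)|\le L\big(h\sqrt{1+\|p\|_\infty}+\|v\|\big)^\beta+o(r^\beta).
\end{equation}
Under $\nu_{v,p}$, the logarithm of $d\nu_{v,p}/d\mu$ is a Gaussian polynomial of degree two, with mean $\KL$ and variance at most $C\KL$. By equivalence of moments for such polynomials, it exceeds $(1-c/2)\ell$ with probability $O(\ell^{-K})$ for every $K$. Hence
\[
\nu_{v,p}(S_P)\le n^{1-c/2}\mu(S_P)+O(\ell^{-K})=O(\ell^{-K}).
\]
The coordinate variances of $\nu_{v,p}$ are $O(r^2/\ell)$. By Gaussian concentration, $\|z-x\|$ exceeds its mean by $r\ell^{-1/4}$ with probability at most $e^{-c\sqrt\ell}$. Since $\int P^2d\nu_{v,p}\le C$, the Cauchy--Schwarz inequality on these exceptional sets gives \eqref{eq:G}.

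Choose $(g,s)$ within $r^\beta$ of the infimum defining $\omega_n^*$. By truncation, we may assume that $0\le s_j\le1$ and that $g_j$ lies between $0$ and $x_j$. Put $v=g-g^0$ and $F(\kappa)=G(\kappa v,\kappa s)$. We show that
\begin{equation}\label{eq:F}
F(\kappa)=F(0)+\kappa F'(0)+\kappa^2o(r^\theta)\qquad\text{uniformly for }|\kappa|\le1 .
\end{equation}
Split $v$ and $s$ into parts $v^{(i)}$ and $s^{(i)}$ along the index blocks $[1,\ell]$ for $i=0$ and $(2^{i-1}\ell,2^i\ell]$ for $i\ge1$. Consider $G(\sum\alpha_iv^{(i)},\sum\gamma_is^{(i)})$ as a function of the variables $\alpha_i$ and $\gamma_i$. Give each variable a \emph{size} and a \emph{cost} as follows:
\[
\begin{array}{c|c|c}
&\text{size}&\text{cost}\\\hline
\alpha_i&r^\tau2^{-i\tau/t}&r^{\tau-1}2^{i(1/2-(\tau-1)/t)}\\
\gamma_i&r^22^{-2i/t}&2^{i/2}
\end{array}
\]
Up to constants, the sizes bound $\|v^{(i)}\|$ and $\sum_js_j^{(i)}q_j^0\lambda_j$, and the costs bound $|v^{(i)}|/\sqrt\ell$ and $\|s^{(i)}\|_{\ell_2}/\sqrt\ell$. Here we use $|v_j|\le|x_j|$ and $\|v^{(0)}\|\le\|g-x\|\le Cr^\theta$.

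For polynomials, the heat equation gives the terminating expansion
\[
G(v,p)=\int\exp\Big(\partial_v-\frac12\sum_jp_jq_j^0\lambda_j\partial_{e_j}^2\Big)P\,d\nu_{0,0}.
\]
So our function is a polynomial of degree at most $k$ in the variables. Consider a monomial, and let $\mathsf S$ and $\mathsf C$ be the products of the sizes and of the costs of its factors, counted with multiplicity. The expansion bounds its coefficient by $C\mathsf S$.

Next set all variables absent from the monomial to zero. Let each of the others range up to $c/\text{cost}$ in absolute value, with $c$ small. By \eqref{eq:KL} and \eqref{eq:G}, the polynomial is bounded by $Cr^\beta$ on this box of dimension at most $k$. So the coefficient is also at most $Cr^\beta\mathsf C$.

Put $\Xi=r^{\theta-\beta}$ and $\chi=(\theta-1)/(\beta-\theta)$. In each row of the table, the logarithm of the size is an affine decreasing function of the logarithm of the cost. All sizes are at most $r$. This function gives a size at most $r$ at cost $1$, and at most $r^\theta$ at cost $\Xi$. Hence every variable satisfies
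\[
\text{size}\le r\,\big(\min\{\max(1,\text{cost}),\Xi\}\big)^{-\chi}.
\]
A monomial of degree at least two therefore has $\mathsf S\le r^2(\min\{\mathsf C,\Xi\})^{-\chi}$. Let $\eta_1=1/(1+\chi)$. Considering separately $\mathsf C\le\Xi r^{\eta_1}$ and $\mathsf C>\Xi r^{\eta_1}$, we get $\min\{\mathsf S,r^\beta\mathsf C\}\le r^{\theta+\eta_1}$. Its coefficient is thus at most $Cr^{(\theta+\eta_1)(1-\eta_2)}\mathsf S^{\eta_2}$ for any $\eta_2\in(0,1)$. The sum of $\mathsf S^{\eta_2}$ over all monomials is bounded. Taking $\eta_2$ small proves \eqref{eq:F}.

Let $N^2=|g|^2+\frac12\sum s_j^2$ and $\kappa^{-1}=\log\ell+N/((1-\delta)y)$. At $\pm(\kappa v,\kappa s)$, inequality \eqref{eq:KL} gives
\[
2\KL\le2\psi(h)+(1-\delta)^2y^2+o(\ell)\le2(1-c)\ell .
\]
By \eqref{eq:G}, both $|F(0)|$ and $|F(\pm\kappa)|$ are at most $(1+o(1))Lh^\beta$. So \eqref{eq:F} yields
\[
|F(1)|\le\epsilon N/(1-\delta)+o(r^\theta).
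\]
Finally, $F(1)=\E P(g+V)$, where $V$ is centered Gaussian with $\E\|V\|^2\le\sum\lambda_j(1-s_j)=O(r^\theta)$. Expanding $P$ at $x$ gives
\[
|P(x)-F(1)|\le M_1\|x-g\|+M_2\sum\lambda_j(1-s_j)+O(r^{3\theta/2}).
\]
Thus $|P(x)|\le(1+o(1))\omega_n^*/(1-\delta)$, and Lemma \ref{lem:upper} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adapt}]
(a) By \eqref{eq:reg}, $r/2\le\rho\le2r$ with probability $1-O(n^{-c})$. By Chebyshev's inequality given the covariates, $|\sum w_i\zeta_i|\le\Lambda(\sum w_i^2)^{1/2}$ for all $w=w^{\alpha\alpha'}$, with probability at least $1-\sigma^2\ell^4/\Lambda^2$. We work on these events and on the event of Lemma \ref{lem:upper} with all $M_j$ and $\Lambda$ doubled. Because of the truncation, their complements contribute $o(\omega_n^2)$ to the risk.

Let $\alpha\le\alpha'$, $c_-=\rho^{\alpha'-\alpha}$ and $c_+=(\rho\log(1/\rho))^{\alpha'-\alpha}$. Then $c_-B_\alpha\le B_{\alpha'}\le c_+B_\alpha$ and $c_+\le1$. Uniformly over the grid,
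\[
c_+-c_-\le c_+(\alpha'-\alpha)\log\log(1/\rho)\le C\,\frac{\log\log(1/\rho)}{\log(1/\rho)}=o(1).
\]
Since $D_{\alpha'}\ge c_-D_\alpha$, any $u\in J_\alpha$ and $u'\in J_{\alpha'}$ satisfy
\[
|u-u'|\le\min_w(2A+B_\alpha+B_{\alpha'})\le(1+c_+)D_\alpha\le(1+o(1))(D_\alpha+D_{\alpha'}).
\]
So the intervals with center $u\in J_\alpha$ and radius $(1+o(1))D_\alpha$, over all $\alpha$ and $u$, meet pairwise. Hence they have a common point. Before truncation, $\widetilde\Theta_n$ is therefore within $(1+o(1))D_\alpha$ of every point of every $J_\alpha$.

Uniformly for $i\in\mathcal I$, we have $\log\|X_i-x\|\sim\log r$. So some grid point $\alpha=\beta+(\log L+o(1))/\log r$ satisfies
\[
L\|X_i-x\|^\beta\le\|X_i-x\|^\alpha\le(1+o(1))L\|X_i-x\|^\beta\qquad(i\in\mathcal I).
\]
The left inequality gives $\Theta(x)\in J_\alpha$. The set $\mathcal I$ contains all observations within $3h^*$ of $x$. So the right inequality, Lemma \ref{lem:upper} and the bound on $\cP_n$ in the proof of Theorem \ref{thm:main} give $D_\alpha\le(1+o(1))\widetilde\omega_n$.

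(b) Apply the lower bound of Theorem \ref{thm:main} with all $M_j$ doubled. The proof of Lemma \ref{lem:lower} provides $Q\in2\cP$ with $Q(x)=(1-\delta)\widetilde\omega_n$, and a function $f$ with $|f-Q|\le L\|\cdot-x\|^\beta$ that vanishes at all $X_i$ with probability tending to $1$. The function $f-Q/2$ satisfies A(ii), and $-Q/2\in\cP$. With probability tending to $1$, they produce the same data. Under both, the estimate therefore equals $-Q(x)/2+o_{\Pb}(\omega_n)$. The value of $f-Q/2$ at $x$ is $Q(x)/2$, which proves the claim.
\end{proof}

\begin{proof}[Details for Example \ref{ex:bm}]
Here $\lambda_j=\pi^{-2}(j-1/2)^{-2}$. By the strong law and summation by parts, for almost every $x$, as $w\to\infty$,
\[
S(w):=\min_h\Big\{I_x(h)+\frac{w^2h^2}2\Big\}=\frac12\sum_j\frac{w^2x_j^2}{1+w^2\lambda_j}\sim\frac w4 .
\]
As $I_x$ is a convex function of $h^2$, Legendre inversion gives $I_x(h)\sim1/(32h^2)$. Also
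\[
-\log\E e^{-w^2\|X-x\|^2/2}=\tfrac12\log\cosh w+S(w).
\]
By de Bruijn's theorem (Bingham et al., 1987, Theorem 4.12.9), if this is asymptotic to $aw$, then $\psi(h)\sim a^2/(2h^2)$. So $\psi(h)\sim\kappa h^{-2}$, with $\kappa=9/32$ for almost every $x$. For $x\in H$, the function $S$ is bounded and $\kappa=1/8$.

Writing $\kappa h^{-2}=q\ell$ and maximizing $q^\beta(1-q)$ gives
\[
\epsilon^2\sim\frac{L^2}2\Big(\frac\kappa\beta\Big)^\beta\Big(\frac{\beta+1}\ell\Big)^{\beta+1}.
\]
For almost every $x$, \eqref{eq:K} gives $\omega_n\sim\min_h\{M_1h+\epsilon/(4h)\}=\sqrt{M_1\epsilon}$. For $x\in H$, we have $Lr^\beta\le\omega_n\le b(|x|)\sim Lr^\beta$.

For $x\in H$ and $\beta>2$, the term $u(x)\le\epsilon|x|$ in \eqref{eq:dual} is negligible. With $a_j\lambda_j=M_2\min\{\lambda_j,(\pi J)^{-2}\}$, the objective is asymptotic to $2M_2/(\pi^2J)$, and the constraint reads $8M_2^2/(3\pi^4J^3)\sim\epsilon^2$. Hence $\omega_n^*\sim(3M_2\epsilon^2/\pi^2)^{1/3}$.
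\end{proof}

\subsection{Results required to prove Theorems \ref{thm:main}--\ref{thm:adapt}}\label{sec:lemmas}

Conditions B(i) and B(ii) are assumed in this subsection.

\begin{lemma}\label{lem:upper}
With probability at least $1-1/n$, some $w$ supported on $\{i:\|X_i-x\|\le3h^*\}$ satisfies $\Delta(w)\le\sup_{P\in\cP_n}P(x)$. This remains true if $\Lambda$ is doubled in $\Delta$. In particular, the root of the maximal risk of $\widehat\Theta_n$ is at most $\sup_{P\in\cP_n}P(x)+M_0n^{-1/2}$.
\end{lemma}

\begin{proof}
The first step is the duality of optimal recovery; see Donoho (1994). Consider only the indices with $\|X_i-x\|\le3h^*$. Let $\Gamma$ be the set of pairs $(P(x),(P(X_i)+p_i+q_i)_i)$ with $P\in\cP$, $|p_i|\le L\|X_i-x\|^\beta$ and $\sum q_i^2\le\Lambda^2$. Then $\Delta(w)=\sup_{(a,f)\in\Gamma}(a-\langle w,f\rangle)$.

The function $V(f)=\sup\{a:(a,f)\in\Gamma\}$ is concave and finite near $0$. A supergradient $w$ at $0$ satisfies $\Delta(w)\le V(0)$. So it suffices to show that, with probability at least $1-1/n$, every $P\in\cP$ with
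\begin{equation}\label{eq:feas}
\sum_i\big(|P(X_i)|-L\|X_i-x\|^\beta\big)_+^2\le4\Lambda^2
\end{equation}
belongs to $\cP_n$.

We reduce this to finite dimensions. Let $\gamma=r^{\beta+2}$, $R=\sqrt{2\psi_0(\gamma)}+\sqrt{6\ell}$ and $\eta=\gamma/R$. Choose $u_1,u_2,\ldots$ in the unit ball of $\cC^*$, for as long as possible, so that the conditional standard deviation of $u_i(X)$ given the earlier ones exceeds $\eta$. After $N$ steps,
\[
\phi(0,\eta/4)\le\Pb\big[\max_{i\le N}|u_i(X)|\le\eta/4\big]\le(2\sqrt{2\pi})^{-N}.
\]
So the procedure stops with $N\le\psi_0(\eta/4)\le\ell^C$.

Let $E\subset H$ be the span of the vectors representing $u_1,\ldots,u_N$, and let $\Pi$ be the orthogonal projection of $H$ on $E$. The stopping rule says that $\|v-\Pi v\|\le\eta|v|$ for $v\in H$. By G(v), $X$ is within $2\gamma$ of $E$ with probability at least $1-n^{-3}$. Fix a Borel map $\pi:\cC\to E$ with $\|z-\pi z\|\le\operatorname{dist}(z,E)+\gamma$, and let
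\[
\mathcal G=\{z:\|z-x\|\le3h^*,\ \|z-\pi z\|\le3\gamma\}.
\]
On $\mathcal G$ we have $|P(z)-P(\pi z)|\le C_1\gamma$ for all $P\in\cP$. Put
\[
S_P'=\{z\in\mathcal G:|P(\pi z)|>L\|z-x\|^\beta+(C_1+1)\gamma\}.
\]
The functions $P\circ\pi$ lie in a vector space of dimension at most $(N+1)^k$. So the sets $S_P'$ pick out at most $K=(4n+1)^{(N+1)^k}$ subsets of any $2n$ points. We apply the relative deviation inequality of Vapnik and Chervonenkis (Boucheron et al., 2005, Theorem 5.1). With probability at least $1-1/n$, simultaneously for all $P$,
\[
n\mu(S_P')\le2\,\#\{i:X_i\in S_P'\}+C\log(4nK).
\]
Under \eqref{eq:feas}, the count is at most $4\Lambda^2/\gamma^2$. Hence
\[
\mu(S_P)\le\mu(S_P')+n^{-3}\le\Lambda^2\ell^C/n\le\Lambda^3/n .
\]
The last assertion follows from \eqref{eq:bv}.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $P$ be a polynomial depending on $n$, such that $(1-\delta)P\in\cP$ for each $\delta$ and all large $n$. Suppose that $P(X)=c_0+c_1U$, where the numbers $c_0,c_1\ge0$ may depend on $n$ and satisfy $c_0+c_1y(h)\le Lh^\beta$ for all $h>r$. Suppose also that $\Pb[|U|>3\sqrt\ell]=o(1/n)$ and that
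\begin{equation}\label{eq:tail}
\Pb[\|X-x\|\le h,\ |U|>z]\le\exp[-\psi(h)-z^2/2+o(\ell)]+O(n^{-2})
\end{equation}
whenever $h\asymp r$ and $0\le z=O(\sqrt\ell)$. Then $R_n\ge(1-o(1))P(x)^2$.
\end{lemma}

\begin{proof}
Let $Q=(1-\delta)P$ and $f(z)=\operatorname{sign}(Q(z))\,(|Q(z)|-L\|z-x\|^\beta)_+$. Then $f$ satisfies A(ii), and $f(x)=Q(x)$. We show that $\Pb[f(X)\ne0]=o(1/n)$. Define $a>1$ by $a^{-2\beta}=1-\delta$.

By \eqref{eq:reg}, the ball $\|z-x\|\le r/a$ has mass at most $n^{-1-c}$. Next, $c_0\le Lr^\beta$ and $c_1\le\epsilon$. So, for a large fixed integer $i_0$, the conditions $f(X)\ne0$ and $\|X-x\|>a^{i_0}r$ imply $|U|>3\sqrt\ell$.

There remain the shells $h/a<\|X-x\|\le h$, where $h=a^ir$ and $0\le i\le i_0$. On such a shell, $f(X)\ne0$ implies
\[
c_0+c_1|U|>L(ah)^\beta\ge c_0+c_1y(ah),
\]
and hence $|U|>y(ah)$. By \eqref{eq:tail} and \eqref{eq:reg}, this event has probability at most
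\[
n^{-1}\exp[\psi(ah)-\psi(h)+o(\ell)]+O(n^{-2})=o(1/n).
\]

For a unit vector $e\in\mathcal B$, the regression functions $fe$ and $-fe$ thus produce the same data with probability $1-o(1)$. As in the proof of Theorem \ref{thm:flat}, $R_n\ge(1-o(1))Q(x)^2$.
\end{proof}

\begin{lemma}\label{lem:shift}
Let $h\asymp r$, $y(h)\asymp\sqrt\ell$ and $\mu(S)\le\Lambda^3/n$. Let $Z$ have the law of $X$ given $\|X-x\|\le h$. There are constants $a\in(0,\delta]$ and $c>0$ such that
\[
\Pb[Z+v\in S]\le n^{-c}\qquad\text{whenever }|v|\le(1-\delta)y(h)\text{ and }\|v\|\le ah .
\]
If instead $Z$ has the law of $X$ given $\|X\|\le h$, the same holds with no condition on $\|v\|$.
\end{lemma}

\begin{proof}
Let $B$ be the ball on which we condition. By G(i),
\[
\Pb[Z+v\in S]=\mu(B)^{-1}\,\E\big[e^{\hat v-|v|^2/2};\,X\in S,\ X-v\in B\big].
\]
Apply H\"older's inequality with exponents $(1+\delta)/\delta$ and $1+\delta$, and then G(i) again. This gives
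\[
\Pb[Z+v\in S]^{1+\delta}\le\Big(\frac{\mu(S)}{\mu(B)}\,e^{(1+\delta)|v|^2/2}\Big)^{\delta}\,\frac{\mu(B-\delta v)}{\mu(B)} .
\]
For both balls, $\mu(B)\ge\phi(x,h)=e^{y(h)^2/2}/n$. Since $(1+\delta)(1-\delta)^2\le1-\delta$, the first factor is at most $\exp[-\delta^2y(h)^2/2+o(\ell)]$.

For the centered ball, the last ratio is at most $1$ by G(iii). For the ball around $x$, it is at most $\phi(x,(1+a)h)/\phi(x,h)\le e^{Ca\ell}$ by \eqref{eq:reg}. It remains to take $a$ small.
\end{proof}

\end{document}
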